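\documentclass[11pt,a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmintro}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\G}{\Gamma}
\newcommand{\SI}{\Sigma}
\newcommand{\KW}{\mathit{KW}}
\newcommand{\Hol}{\mathit{Hol}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Pr}{\mathit{Pr}}
\renewcommand{\Re}{\mathrm{Re}}

\begin{document}

\title[A short proof of three criteria for s-holomorphicity]
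{A short proof of the Kac-Ward, Kasteleyn and Dirac criteria for s-holomorphicity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cimasoni proved that on any weighted graph in an orientable surface, s-holomorphicity is detected by the
Kac-Ward operator, by a Kasteleyn operator and, in the critical isoradial case, by a discrete Dirac operator.
We give a short self-contained proof of this theorem, in the same generality and with the same maps.
We let the operators act on complex functions on unoriented edges, where the reversal of edges becomes
multiplication by $i$. Each condition in the theorem is then one and the same linear equation, multiplied by an
invertible factor.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

\subsection{Motivation}

The two-dimensional Ising model on a graph $\G$ can be reduced to linear algebra in several ways. Kac and
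Ward~\cite{KW} used a matrix indexed by the oriented edges of $\G$. Wu-Lin~\cite{WL} and Dub\'edat~\cite{Dub}
worked with dimers on a bipartite graph $C_\G$, and hence with a Kasteleyn matrix. For critical isoradial graphs,
such a matrix is a discrete $\bar\partial$-operator~\cite{Ken,CimD}. Finally, Chelkak and Smirnov~\cite{CS} based
their proof of conformal invariance on the linear relations that they named s-holomorphicity.

For planar isoradial graphs, Chelkak and Smirnov~\cite[Lemma 3.4]{CS} showed that s-holomorphicity amounts to a
three-term propagation equation (see also~\cite{Mer}), and Lis~\cite[Theorem 2.1]{Lis} characterized it by the
Kac-Ward operator. Cimasoni~\cite{Cim} then defined s-holomorphicity on every weighted surface graph and related it
to all three operators. Parts of this picture have since been revisited in the plane: by Chelkak, Cimasoni and
Kassel for general weights~\cite[Sections 3.5 and 3.6]{CCK}, by Lis for circle
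patterns~\cite[Proposition 5.1]{LisC}, and by Chelkak for s-embeddings~\cite[Section 2.3]{Che}.

The passage from s-holomorphicity to the propagation equation is short. Most of the work in~\cite{Cim} concerns the
Kac-Ward operator, and it consists of four separate computations.\footnote{We follow the numbering of the arXiv
version of~\cite{Cim}.} The first compares consecutive rows of this operator with the s-holomorphicity
relation~\cite[Proposition 4.1]{Cim}. The second and longest, which extends an argument of Cimasoni and
Duminil-Copin~\cite{CD}, transforms the Kac-Ward matrix into the Kasteleyn matrix~\cite[Theorem 3.1]{Cim}. The third
makes the resulting map to the Kasteleyn kernel explicit, and the fourth compares this map with the spinor of
Chelkak and Smirnov. Our purpose is to replace these computations by three one-line identities.

\subsection{Statement of the results}

Let $\G$ be a graph in a closed oriented surface, with edge weights $x_e=\tan(\theta_e/2)\in[0,1]$. Write
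$\diamondsuit$ for the set of midpoints of its edges, $\EE$ for the set of its oriented edges, and $B$ for the set of
black vertices of $C_\G$. We prove the main theorem of~\cite{Cim}.

\begin{thmintro}[Cimasoni]
For explicit injective $\R$-linear maps $S\colon\C^\diamondsuit\to\C^\EE$ and $T,T'\colon\C^\diamondsuit\to\C^B$,
the first three conditions below on $F\in\C^\diamondsuit$ are equivalent. On an isoradial graph with critical
weights, all four are equivalent.
\begin{enumerate}
\item The function $\exp(i\pi/4)F$ is s-holomorphic.
\item The Kac-Ward operator of $\G$ annihilates $SF$.
\item The Kasteleyn operator of $C_\G$ annihilates $TF$.
\item The discrete $\bar\partial$-operator of $C_\G$ annihilates $T'F$.
\end{enumerate}
\end{thmintro}

The precise statements are Theorem~\ref{thm:main} and Corollary~\ref{cor:main}, which
cover~\cite[Theorem 4.2 and Corollary 4.3]{Cim}. For positive weights, our maps are those of~\cite{Cim}. These maps
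are not injective when a weight vanishes, and Corollary~\ref{cor:main} gives substitutes that work for all weights.

Here is the argument. Put $u=\exp(i\theta/2)$ and $s=\sin(\theta/2)$. Turning by one step around each vertex defines
an $\R$-linear operator $Q$ on $\C^\diamondsuit$, with $Q^d=-1$ at a vertex of degree $d$. Read on
$\C^\diamondsuit$, the definitions of the Kasteleyn and Kac-Ward operators become
\[
u^2-Q\qquad\text{and}\qquad 1+ix\,(Q+\dots+Q^{d-1}).
\]
Given $F$, define $X$ edge by edge, and $Y$ vertex by vertex, by
\[
(1-u^2)X=2sF=(1-Q)Y.
\]
The quantities whose vanishing is expressed by (i), (ii) and (iii) are then
\[
(1-Q)(X-Y),\qquad -ix\,(X-Y),\qquad (1-u^2)(X-Y).
\]
So each condition says that $X=Y$. Condition (iv) differs from (iii) by diagonal factors.

Several ingredients are borrowed. The map $S$ is due to Lis~\cite{Lis}, who also used the splitting of the Kac-Ward
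transition matrix into vertex blocks~\cite{LisP}. Square roots of edge directions serve to make the operators real
in~\cite{Lis,Cim,CCK}. The twisted rotation and the phases of Lemma~\ref{lem:faces} appear in~\cite{CD,Cim}. The
inversion of $1-Q$ by a geometric sum is in~\cite{Cim}, and so are the short verifications in
Proposition~\ref{prop:Dirac} and Lemma~\ref{lem:s}, which we include for completeness. What we add is the
transfer of the operators to $\C^\diamondsuit$, the use of that same geometric sum to express the Kac-Ward operator
itself, and the reduction of all the conditions to $X=Y$. In particular, the proof of Theorem~\ref{thm:main} never
transforms the Kac-Ward matrix into the Kasteleyn matrix. Its only outside input is the Poincar\'e-Hopf formula for
a disc.

\subsection{Organisation of the article}

Section~\ref{sec:def} contains the definitions. In Section~\ref{sec:rel}, we fix the signs and rewrite the three
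operators. The theorem is proved in Section~\ref{sec:s}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The graphs and the operators}
\label{sec:def}

This section only recalls the setting of~\cite{Cim}, in the notation that we need.

\subsection{Weighted surface graphs}
\label{sub:graph}

Let $\G$ be a finite graph with at least one edge, embedded in a closed connected oriented surface $\SI$ so that its
faces are discs. Loops and multiple edges are allowed. An oriented edge $e\in\EE$ has a reverse $\bar e$ and a
midpoint $z_e=z_{\bar e}\in\diamondsuit$. The next edge counterclockwise around the origin of $e$ is denoted by $Re$.
The edges with origin $v$ form an orbit $\EE_v$ of $R$. The edges that have a given face $f$ on their left form an
orbit $\EE_f$ of $e\mapsto\overline{Re}$.

Each unoriented edge has a weight $x_e=\tan(\theta_e/2)$ with $\theta_e\in[0,\pi/2]$. We set
\[
c_e=\cos(\theta_e/2),\qquad s_e=\sin(\theta_e/2)=x_ec_e,\qquad u_e=c_e+is_e.
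\]
A letter without its index stands for the corresponding multiplication operator.

The bipartite graph $C=C_\G\subset\SI$ has two vertices near the origin of each $e\in\EE$: a white one $w_e$ on the
left of $e$, and a black one $b_e$ on its right. We use these labels to identify the sets $W$ and $B$ of white and
black vertices with $\EE$. Three edges leave $w_e$. They lead to
\[
b_e,\quad b_{\bar e},\quad b_{Re},\qquad\text{and have weights}\qquad y=(\cos\theta_e,\ \sin\theta_e,\ 1).
\]
We always describe a function on the edges of $C$ by such a triple, in this order. The faces of $C$ correspond to
the edges, vertices and faces of $\G$. Their boundaries are obtained by repeating, respectively, the moves
\begin{equation}
\label{eq:moves}
w_e\to b_e\to w_{\bar e},\qquad w_e\to b_{Re}\to w_{Re},\qquad w_e\to b_{Re}\to w_{\overline{Re}}.
\end{equation}

\subsection{The Kac-Ward operator}
\label{sub:KW}

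Fix a smooth Riemannian metric on $\SI$, and a vector field $\lambda$ whose zeroes are isolated, have even index and
lie off $\G$. The edges are smooth and leave each vertex in distinct directions. Let $a_e\in\R/2\pi\Z$ be the angle
from $\lambda$ to $e$ at $z_e$. For $e,e'\in\EE_v$, let $\alpha(\bar e,e')\in\R$ be the rotation of the tangent
vector, relative to $\lambda$, along the path that goes from $z_e$ to $v$ on $\bar e$ and then to $z_{e'}$ on $e'$.
Explicitly,
\[
\alpha(\bar e,e')=-\rho_e+(\angle(e,e')-\pi)+\rho_{e'},
\]
where $\rho_e$ is the rotation along $e$ from $v$ to $z_e$, and $\angle(e,e')\in(0,2\pi]$ is the counterclockwise
angle at $v$. Put $\beta_e=\pi+\alpha(\bar e,Re)$. Then $a_{Re}=a_e+\beta_e$ and $a_{\bar e}=a_e+\pi$. Since the
angles at $v$ add up and the terms $\rho$ telescope, we also have
\begin{equation}
\label{eq:angles}
\sum_{e\in\EE_v}\beta_e=2\pi,\qquad
\alpha(\bar e,R^ke)=\beta_e+\dots+\beta_{R^{k-1}e}-\pi\quad(0<k<\deg v).
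\end{equation}

\begin{definition}
The \emph{Kac-Ward operator} acts on $g\in\C^\EE$ by
\[
(\KW g)(\bar e)=g(\bar e)-x_e\sum_{e'\in\EE_v\setminus\{e\}}\exp\left(\tfrac i2\alpha(\bar e,e')\right)g(e')
\qquad(e\in\EE_v).
\]
\end{definition}

\subsection{The Kasteleyn operator}

Let $\kappa$ be an $S^1$-valued function on the edges of $C$. For a closed walk $\gamma$, let $\kappa(\gamma)$ be the
product of $\kappa$ over its steps from white to black and of $\kappa^{-1}$ over its steps from black to white. We
call $\kappa$ a \emph{cocycle} if $\kappa(\gamma)=1$ for every face boundary $\gamma$. It satisfies the
\emph{Kasteleyn condition} if $\kappa(\gamma)=(-1)^{n+1}$ for every face boundary $\gamma$, where $2n$ is the length
of $\gamma$. A \emph{Kasteleyn orientation} is a $\{\pm1\}$-valued function satisfying this condition.

\begin{definition}
The \emph{Kasteleyn operator} $K^\omega\colon\C^B\to\C^W$ of a Kasteleyn orientation $\omega$ is the adjacency
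operator of $C$ with coefficients $\omega y$. That is, $(K^\omega h)(w)$ is the sum of $\omega y\,h(b)$ over the three
edges $(w,b)$.
\end{definition}

\subsection{Isoradial graphs and the discrete Dirac operator}
\label{sub:Dirac}

We say that $\G$ is \emph{isoradial with critical weights} if $\SI$ is glued from rhombi of equal side length, one
for each edge $e$, such that $e$ is a diagonal making the angle $\theta_e$ with the sides. The cone angles, at the
vertices of $\G$ and at the centres of its faces, are required to be odd multiples of $2\pi$. We need no relation
between this flat metric and the metric of subsection~\ref{sub:KW}.

The vertices $w_e$ and $b_e$ are then placed at the midpoints of the two sides of the rhombus that meet at the origin
of $e$. The edge $(w_e,b_{Re})$ has length zero, and its direction is the outer normal to the side containing $w_e$.
Relative to $e$, the three edges at $w_e$ thus have directions $(-i,1,iu_e^2)$. Relative to the first of them, they
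have directions
\[
\nu=(1,\ i,\ -u_e^2).
\]
For a closed walk $\gamma$, let $\Hol(\gamma)\in S^1$ be the rotation that returns a vector to its initial position
after parallel transport along $\gamma$. A \emph{discrete spin structure} is a cocycle $\varphi$ on $C$ such that
$\varphi(\gamma)^{-2}=\Hol(\gamma)$ for all $\gamma$.

\begin{definition}
The \emph{discrete $\bar\partial$-operator} $\bar\partial^\varphi\colon\C^B\to\C^W$ is the adjacency operator of $C$
with coefficients $\varphi\nu y$, with the row of $w_e$ divided by $\mu_e=\sin(2\theta_e)$. For a degenerate rhombus,
where this number vanishes, we take $\mu_e=1$ instead.
\end{definition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Rewriting the operators}
\label{sec:rel}

We first write down the Kasteleyn orientation determined by $\lambda$. We then express the Kac-Ward and Kasteleyn
operators through one rotation $Q$, and the $\bar\partial$-operator through the Kasteleyn operator.

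\subsection{The signs}

Choose a square root $\eta_e$ of $\exp(ia_e)$ for each $e\in\EE$, and define $\sigma_e,\eps_e\in\{\pm1\}$ by
\begin{equation}
\label{eq:signs}
i\,\eta_e=\sigma_e\,\eta_{\bar e},\qquad \exp\left(\tfrac i2\beta_e\right)\eta_e=\eps_e\,\eta_{Re}.
\end{equation}
By~\eqref{eq:angles}, $\prod_{e\in\EE_v}\eps_e=-1$ for every vertex $v$. From now on,
\[
\omega=(1,\ \sigma_e,\ -\eps_e).
\]
The next lemma serves only to confirm that the operators in the theorem are of the announced type.

\begin{lemma}
\label{lem:faces}
Let $t\in\R^\EE$ be such that all the sums $\sum_{\EE_v}t_e$ and $\sum_{\EE_f}(\pi-t_e)$ are odd multiples of $2\pi$.
Then $\kappa_t=(1,i,-\exp(\frac i2t_e))$ satisfies the Kasteleyn condition. In particular, $\omega$ is a Kasteleyn
orientation.
\end{lemma}

\begin{proof}
The three moves~\eqref{eq:moves} contribute the factors $-i$, $-\exp(\frac i2t_e)$ and $-\exp(\frac i2(t_e-\pi))$.
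The first kind of face therefore gives $(-i)^2=-1$, and a face made of $n$ moves of the second or third kind gives
$(-1)^{n+1}$.

The hypothesis holds for $t=\beta$. At vertices, this is~\eqref{eq:angles}. The sum $\sum_{\EE_f}(\pi-\beta_e)$ is
the rotation, relative to $\lambda$, of the tangent to the positively oriented boundary of the disc $f$. By the
Poincar\'e-Hopf formula it equals $2\pi(1-m)$, where the even number $m$ is the total index of $\lambda$ in $f$.
Finally, \eqref{eq:signs} says that $\omega=\kappa_\beta\,\eta_e/\eta_{e'}$ on each edge $(w_e,b_{e'})$. Hence
$\omega(\gamma)=\kappa_\beta(\gamma)$ for every closed walk $\gamma$.
\end{proof}

\subsection{The Kac-Ward and Kasteleyn operators on $\C^\diamondsuit$}

To $F\in\C^\diamondsuit$, we attach the real coordinates
\[
[F]_e=\Re\left(\eta_eF(z_e)\right)\qquad(e\in\EE).
\]
Since $\eta_{\bar e}=\pm i\eta_e$, the map $F\mapsto[F]$ is an $\R$-linear isomorphism $\C^\diamondsuit\to\R^\EE$.
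It commutes with multiplication by real functions on $\diamondsuit$, and~\eqref{eq:signs} gives
\begin{equation}
\label{eq:i}
[iF]_e=\sigma_e[F]_{\bar e}.
\end{equation}
Define $\R$-linear operators $Q$ and $A$ on $\C^\diamondsuit$ by
\[
[QF]_e=\eps_e[F]_{Re},\qquad [AF]_e=\sum_{0<k<\deg v}[Q^kF]_e\qquad(e\in\EE_v).
\]
In general, they commute neither with $i$ nor with the weights. In coordinates, $Q$ preserves each summand
$\R^{\EE_v}$ of $\R^\EE$, and on this summand $Q^{\deg v}=\prod_{\EE_v}\eps_e=-1$. Summing the geometric series, we get
\begin{equation}
\label{eq:geom}
(1-Q)(1+A)=(1+A)(1-Q)=2.
\end{equation}

\begin{proposition}
\label{prop:ops}
For every $F\in\C^\diamondsuit$,
\[
K^\omega[F]=[(u^2-Q)F]\qquad\text{and}\qquad\KW\left(\eta^{-1}[F]\right)=\eta^{-1}[(1+ixA)F].
\]
\end{proposition}

\begin{proof}
By definition,
\[
(K^\omega[F])(w_e)=\cos\theta_e\,[F]_e+\sin\theta_e\,\sigma_e[F]_{\bar e}-\eps_e[F]_{Re},
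\]
which is $[(\cos\theta+i\sin\theta-Q)F]_e$ by~\eqref{eq:i}. Next, for $e\in\EE_v$ and $0<k<\deg v$,
equations~\eqref{eq:angles} and~\eqref{eq:signs} give
\[
\eta_{\bar e}\,\exp\left(\tfrac i2\alpha(\bar e,R^ke)\right)\eta_{R^ke}^{-1}
=-\sigma_{\bar e}\,\eps_e\cdots\eps_{R^{k-1}e}.
\]
So the value of $\eta\,\KW(\eta^{-1}[F])$ at $\bar e$ is $[F]_{\bar e}+x_e\sigma_{\bar e}[AF]_e$, which is
$[F+ixAF]_{\bar e}$ by~\eqref{eq:i}.
\end{proof}

\subsection{The discrete Dirac operator versus the Kasteleyn operator}

Set $\tau_e=\theta_e+\theta_{Re}$, so that $\kappa_\tau=(1,i,-u_eu_{Re})$, and put $\varphi_\omega=\omega/\kappa_\tau$.
This is the function denoted by the same symbol in~\cite{Cim}.

\begin{proposition}
\label{prop:Dirac}
If $\G$ is isoradial with critical weights, then $\varphi_\omega$ is a discrete spin structure, and
$\bar\partial^{\varphi_\omega}(uh)=\mu^{-1}u\,K^\omega h$ for all $h\in\C^B$.
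\end{proposition}

\begin{proof}
Multiplying $\nu$ by the values $(u_e,u_e,u_{Re})$ of $u$ at the three neighbours of $w_e$ gives $u_e\kappa_\tau$.
This proves the identity.

For $t=\tau$, the sums in Lemma~\ref{lem:faces} are the cone angles $\sum_{\EE_v}2\theta_e$ and
$\sum_{\EE_f}(\pi-2\theta_e)$. Thus $\kappa_\tau$ and $\omega$ both satisfy the Kasteleyn condition, and their quotient
is a cocycle. Now attach to $w_e$ and $b_e$ the unit vector parallel to $e$ in its rhombus. Along the three edges at
$w_e$, this vector turns by $(1,-1,\exp(i\tau_e))=\varphi_\omega^{-2}$ with respect to parallel transport. Hence
$\varphi_\omega(\gamma)^{-2}=\Hol(\gamma)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Criteria for s-holomorphicity}
\label{sec:s}

We now translate the definition of s-holomorphicity, and prove the theorem. Throughout this section, we associate to
$F\in\C^\diamondsuit$ the two functions
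\[
X=iu^{-1}F=sF+icF\qquad\text{and}\qquad Y=sF+A(sF).
\]
Since $i(u^{-1}-u)=2s$, and by~\eqref{eq:geom}, they satisfy
\begin{equation}
\label{eq:XY}
(1-u^2)X=2sF=(1-Q)Y.
\end{equation}

\subsection{Generalized s-holomorphicity}

For $|\zeta|=1$, let $\Pr(z;\zeta)=\zeta\,\Re(\zeta^{-1}z)$ be the orthogonal projection of $z$ onto $\zeta\R$. The
following definition is the one of~\cite{Cim}.

\begin{definition}
\label{def:s}
A function $G\in\C^\diamondsuit$ is \emph{s-holomorphic} if, for all $e\in\EE$ and with $e'=Re$,
\begin{multline*}
\Pr\left(G(z_e);\left(i\exp(i(a_e+\theta_e))\right)^{-1/2}\right)\\
=\Pr\left(G(z_{e'});\left(i\exp(i(a_{e'}-\theta_{e'}))\right)^{-1/2}\right)
\exp\left(\tfrac i2(\beta_e-\theta_e-\theta_{e'})\right).
\end{multline*}
\end{definition}

\begin{lemma}
\label{lem:s}
The function $G=\exp(i\pi/4)F$ is s-holomorphic if and only if $(u^2-Q)X=0$.
\end{lemma}

\begin{proof}
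The two lines in Definition~\ref{def:s} are spanned by
\[
\zeta=\exp(-i\pi/4)\,\eta_e^{-1}u_e^{-1}\qquad\text{and}\qquad\zeta'=\exp(-i\pi/4)\,\eta_{e'}^{-1}u_{e'},
\]
and $\zeta'\exp(\frac i2(\beta_e-\theta_e-\theta_{e'}))=\eps_e\zeta$ by~\eqref{eq:signs}. So the left-hand side is
$\zeta\,[iuF]_e=\zeta\,[u^2X]_e$, and the right-hand side is $\eps_e\zeta\,[iu^{-1}F]_{e'}=\zeta\,[QX]_e$.
\end{proof}

\subsection{The three criteria}

Let $\LL=\eta^{-1}\R^\EE\subset\C^\EE$, and define
\[
SF=\eta^{-1}[sF]\in\LL,\qquad TF=[Y]\in\R^B,\qquad T'F=u\,TF\in u\,\R^B.
\]
Written out for $e\in\EE_v$, these are the maps of~\cite[Theorem 4.2]{Cim}:
\[
(SF)(e)=s_e\,\Pr\left(F(z_e);\eta_e^{-1}\right),\qquad
(TF)(b_e)=\sum_{k=0}^{\deg v-1}\eps_e\cdots\eps_{R^{k-1}e}\;s_{R^ke}\,\Re\left(\eta_{R^ke}F(z_{R^ke})\right).
\]

\begin{theorem}
\label{thm:main}
Suppose that all the weights are positive. Then $S$, $T$ and $T'$ are $\R$-linear isomorphisms from $\C^\diamondsuit$
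onto $\LL$, $\R^B$ and $u\,\R^B$. For $F\in\C^\diamondsuit$, each of the following conditions is equivalent to $X=Y$:
\begin{enumerate}
\item $\exp(i\pi/4)F$ is s-holomorphic;
\item $\KW(SF)=0$;
\item $K^\omega(TF)=0$;
\item $\bar\partial^{\varphi_\omega}(T'F)=0$, in the case where $\G$ is isoradial with critical weights.
\end{enumerate}
\end{theorem}

\begin{proof}
The operators $s$, $x$ and $1-u^2$ are invertible because $0<\theta_e\le\pi/2$, and so are $1-Q$ and $1+A$
by~\eqref{eq:geom}. Since $Y=(1+A)sF$, the first claim follows.

By Lemma~\ref{lem:s} and Proposition~\ref{prop:ops}, conditions (i), (ii) and (iii) say that the respective left-hand
sides below vanish. Using~\eqref{eq:XY} in the first and third lines, and $s=xc$ in the second, we find
\begin{alignat*}{2}
(u^2-Q)X&=(1-Q)X-(1-u^2)X&&=(1-Q)(X-Y),\\
(1+ixA)sF&=-ix\,(icF-A(sF))&&=-ix\,(X-Y),\\
(u^2-Q)Y&=(1-Q)Y-(1-u^2)Y&&=(1-u^2)(X-Y).
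\end{alignat*}
Each of these vanishes exactly when $X=Y$. Finally, (iv) is equivalent to (iii) by Proposition~\ref{prop:Dirac}.
\end{proof}

\subsection{Vanishing weights, and the kernels}

If $x_e=0$, then $S$, $T$ and $T'$ ignore the value $F(z_e)$. To restore injectivity, note that
$SF=\frac12\eta^{-1}[(1-Q)Y]$, and replace $Y$ by $X$ in all three maps:
\[
\widetilde SF=\tfrac12\,\eta^{-1}[(1-Q)X],\qquad\widetilde TF=[X],\qquad\widetilde T'F=u\,[X].
\]
The maps $\widetilde T$ and $\widetilde T'$ are those of~\cite[Corollary 4.3]{Cim}. In the planar isoradial case,
$\widetilde TF$ is the real spinor of~\cite[Lemma 3.4]{CS}. Let $s\mathcal O$ be the real vector space of functions $F$
that satisfy (i).

\begin{corollary}
\label{cor:main}
For arbitrary weights in $[0,1]$, Theorem~\ref{thm:main} holds with $\widetilde S,\widetilde T,\widetilde T'$ in
place of $S,T,T'$. The two triples of maps coincide on $s\mathcal O$. They send it isomorphically onto
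$\LL\cap\ker\KW$, onto $\R^B\cap\ker K^\omega$ and, in the critical isoradial case, onto
$u\,\R^B\cap\ker\bar\partial^{\varphi_\omega}$.
\end{corollary}

\begin{proof}
The maps $F\mapsto X$ and $1-Q$ are invertible for all weights. So $\widetilde S,\widetilde T,\widetilde T'$ are
isomorphisms, and the first identity in the proof above still shows that (i) is equivalent to $X=Y$. In particular,
the two triples coincide on $s\mathcal O$. By Lemma~\ref{lem:s} and Propositions~\ref{prop:ops} and~\ref{prop:Dirac},
conditions (i), (iii) and (iv) now all read $(u^2-Q)X=0$. So does (ii): indeed $A(1-Q)=1+Q$ by~\eqref{eq:geom}, and
$1+ix=(1-ix)u^2$, whence
\begin{equation}
\label{eq:corr}
(1+ixA)(1-Q)=(1-Q)+ix(1+Q)=(1-ix)(u^2-Q).
\end{equation}
The description of the images of $s\mathcal O$ follows.
\end{proof}

Extended by complex linearity from $\LL$ to $\C^\EE$, the identity~\eqref{eq:corr} is the untwisted case
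of~\cite[Theorem 3.1]{Cim}. We have needed it only to handle vanishing weights.

\begin{example}
Let $\G$ be the quotient of the square lattice by $\Z^2$, with $\lambda$ constant. It has one vertex and two edges,
with parameters $\theta_1$ and $\theta_2$. All the angles $\beta_e$ equal $\pi/2$, so
$Q(X_1,X_2)=\exp(i\pi/4)(X_2,X_1)$. The equation $u^2X=QX$ has a non-zero solution exactly when
$\theta_1+\theta_2=\pi/2$. This is the critical line of the Ising model on the rectangular lattice.
\end{example}

\begin{remark}
Our choice of $\omega$ loses no generality: the results hold for any Kasteleyn orientation $\omega'$, provided
$\lambda$ and $\eta$ are chosen to match it. This reflects the correspondence of~\cite{CR} between Kasteleyn
orientations and spin structures, and it can be seen directly.

The quotient $\omega'/\omega$ is a $\{\pm1\}$-valued cocycle. As $H_1(\SI;\Z)$ is free, there is a smooth map
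$p\colon\SI\to S^1$ with $(\omega'/\omega)(\gamma)=(-1)^{\deg p|_\gamma}$ for all closed walks $\gamma$. Rotating
$\lambda$ by $p$ preserves its zeroes and their indices, and subtracts from $\beta_e$ the variation of $\arg p$ from
$z_e$ to $z_{Re}$. It therefore multiplies $\omega(\gamma)=\kappa_\beta(\gamma)$ by $(-1)^{\deg p|_\gamma}$. After
this change, $\omega$ and $\omega'$ agree on closed walks, so they differ by sign changes at vertices. Replacing
$\eta_e$ by $-\eta_e$ changes the signs at both $b_e$ and $w_e$, so we may assume that they differ at white vertices
only. This affects only the signs of some rows of $K^\omega$ and $\bar\partial^{\varphi_\omega}$, and not their kernels.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{Che}
D.~Chelkak, \emph{Ising model and s-embeddings of planar graphs}, arXiv:2006.14559.

\bibitem{CCK}
D.~Chelkak, D.~Cimasoni and A.~Kassel, \emph{Revisiting the combinatorics of the 2D Ising model},
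Ann. Inst. Henri Poincar\'e D \textbf{4} (2017), 309--385.

\bibitem{CS}
D.~Chelkak and S.~Smirnov, \emph{Universality in the 2D Ising model and conformal invariance of fermionic
observables}, Invent. Math. \textbf{189} (2012), 515--580.

\bibitem{CimD}
D.~Cimasoni, \emph{Discrete Dirac operators on Riemann surfaces and Kasteleyn matrices},
J. Eur. Math. Soc. \textbf{14} (2012), 1209--1244.

\bibitem{Cim}
D.~Cimasoni, \emph{Kac-Ward operators, Kasteleyn operators, and s-holomorphicity on arbitrary surface graphs},
Ann. Inst. Henri Poincar\'e D \textbf{2} (2015), 113--168; arXiv:1307.2494.

\bibitem{CD}
D.~Cimasoni and H.~Duminil-Copin, \emph{The critical temperature for the Ising model on planar doubly periodic
graphs}, Electron. J. Probab. \textbf{18} (2013), no.~44.

\bibitem{CR}
D.~Cimasoni and N.~Reshetikhin, \emph{Dimers on surface graphs and spin structures.~I},
Comm. Math. Phys. \textbf{275} (2007), 187--208.

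\bibitem{Dub}
J.~Dub\'edat, \emph{Exact bosonization of the Ising model}, arXiv:1112.4399.

\bibitem{KW}
M.~Kac and J.~C.~Ward, \emph{A combinatorial solution of the two-dimensional Ising model},
Phys. Rev. \textbf{88} (1952), 1332--1337.

\bibitem{Ken}
R.~Kenyon, \emph{The Laplacian and Dirac operators on critical planar graphs},
Invent. Math. \textbf{150} (2002), 409--439.

\bibitem{Lis}
M.~Lis, \emph{The fermionic observable in the Ising model and the inverse Kac-Ward operator},
Ann. Henri Poincar\'e \textbf{15} (2014), 1945--1965; arXiv:1303.3017.

\bibitem{LisP}
M.~Lis, \emph{Phase transition free regions in the Ising model via the Kac-Ward operator},
Comm. Math. Phys. \textbf{331} (2014), 1071--1086.

\bibitem{LisC}
M.~Lis, \emph{Circle patterns and critical Ising models},
Comm. Math. Phys. \textbf{370} (2019), 507--530; arXiv:1712.08736.

\bibitem{Mer}
C.~Mercat, \emph{Discrete Riemann surfaces and the Ising model},
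Comm. Math. Phys. \textbf{218} (2001), 177--216.

\bibitem{WL}
F.~Y.~Wu and K.~Y.~Lin, \emph{Staggered ice-rule vertex model: the Pfaffian solution},
Phys. Rev. B \textbf{12} (1975), 419--428.

\end{thebibliography}

\end{document}
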